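# Modulation spaces for nilpotent Lie groups: a characterization of window independence, and sharp bounds for the Weyl–Pedersen calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** I. and D. Beltiţă attached modulation spaces to every irreducible representation of a nilpotent Lie group and proved continuity of the Weyl–Pedersen calculus on them. We show that, for each $p\ne2$, the space $M^p$ is independent of the window if and only if the predual of the coadjoint orbit is a subalgebra modulo the projective kernel. We also characterize window independence of the mixed-norm scale. Under the subalgebra condition we find the exact exponents for continuity of the Wigner distribution and of the calculus. Outside the Heisenberg case these ranges are strictly smaller than the classical ones.

## 1. Introduction

### Setting

Let $G$ be a connected, simply connected nilpotent Lie group. Let $\pi$ be an infinite-dimensional irreducible unitary representation on $\mathcal H$, attached to $\xi\in\mathfrak g^*$, and let $\mathfrak g_\xi$ be the isotropy algebra. Fix a Jordan–Hölder basis $(X_j)$ with flag $(\mathfrak g_j)$. Let $E_1,\dots,E_d$ be, in order, those $X_j$ that do not lie in $\mathfrak g_{j-1}+\mathfrak g_\xi$. Their span $V$ is the *predual* of the orbit, and $\mathfrak g=V\oplus\mathfrak g_\xi$.

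A *window* is a unit vector $\phi$ in the space $\mathcal H_\infty$ of smooth vectors. For $f\in\mathcal H_{-\infty}$ and $X\in V$ put
$$\phi_X=\pi(\exp X)\phi,\qquad A_\phi f(X)=(f\mid\phi_X).$$
Given $V=V_1\oplus V_2$, the space $M^{r,s}_\phi$ of [BB1] has norm $\|A_\phi f\|_{r,s}$. Here the $L^r$ norm over $V_1$ is followed by the $L^s$ norm over $V_2$. Up to a constant, this norm does not depend on $V_2$. We write $M^p_\phi=M^{p,p}_\phi$.

Let $\operatorname{Op}$ be the Weyl–Pedersen calculus [Pe2]. The Wigner distribution $\mathcal W(f,g)$ is the symbol of $(\cdot\mid g)f$. The symbol spaces $M^{r,s}_\Phi(\pi^\#)$ of [BB1] are the modulation spaces of $\pi^\#\simeq\pi\otimes\bar\pi$, with predual $V\times V$ and with the diagonal as inner subspace. For $\Phi=\mathcal W(\phi_1,\phi_2)$ their norm is
$$\|a\|_{r,s}=\|K_a\|_{L^s_YL^r_X},\qquad K_a(X,Y)=(\operatorname{Op}(a)\phi_{2,X}\mid\phi_{1,X+Y}).$$

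### Previous results

The continuity theorem [BB1, Theorem 2.22] gives $\mathcal W:M^p_{\phi_1}\times M^q_{\phi_2}\to M^{r,s}_\Phi(\pi^\#)$ when $r\le p,q\le s$ and $\frac1p+\frac1q=\frac1r+\frac1s$, together with a mixed-norm version. The same paper shows that symbols in $M^{\infty,1}$ give bounded operators and that symbols in $M^{1,1}$ give trace class operators. Algebra properties were added in [BB2]. Calderón–Vaillancourt theorems for smooth symbols are known for flat orbits [BB3] and for 3-step groups [BBP]. For the Heisenberg group, Cordero and Nicola [CN] found the sharp Wigner exponents, improving on Toft [To].

For representations that are square integrable modulo the center, $M^p_\phi$ is independent of $\phi$ by coorbit theory [FG, Gr]. Theorem 3.3 of [BB1] asserts the same for mixed norms on certain semidirect products. I know of no earlier necessary condition for window independence, and of no sharp exponent range beyond the Heisenberg case.

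### New results

Let $\mathfrak k=\{X:d\pi(X)\text{ is scalar}\}$. This is the largest ideal contained in $\mathfrak g_\xi$. Consider the conditions
$$\text{(S)}\quad[V,V]\subset V+\mathfrak k,\qquad\qquad\text{(H)}\quad[V,V]\subset\mathfrak k .$$
Under (S), $V\simeq(V+\mathfrak k)/\mathfrak k$ is a Lie algebra. It is abelian exactly under (H), which is the Heisenberg case.

**Theorem A.** *Fix $p\in[1,\infty]\setminus\{2\}$ and a window $\phi$. The following are equivalent.*

1. *(S) holds.*
2. *$M^p_\psi$ is the same space for all windows $\psi$.*
3. *$M^p_\phi\subset M^p_\psi$ for all windows $\psi$.*

*If $2<p<\infty$, they are also equivalent to $M^p_\phi\subset M^\infty_\phi$.*

Condition (S) holds for flat orbits, where $\mathfrak g_\xi=\mathfrak k$. It also holds for every representation of a 3-step group, if the flag passes through $[\mathfrak g,\mathfrak g]$. Indeed, the sum of $[\mathfrak g,\mathfrak g]\cap\mathfrak g_\xi$ and the center is an ideal, so $[\mathfrak g,\mathfrak g]\subset V+\mathfrak k$.

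Condition (S) fails for the 4-step algebra with ordered basis
$$i,\quad it_1,\quad it_2,\quad it_1^2,\quad \partial_2+it_1^3/3,\quad \partial_1$$
acting on $L^2(\mathbb R^2)$, which describes the magnetic field $t_1^2$. Here $\mathfrak k=\mathbb Ri$, the predual omits $i$ and $it_1^2$, and the last two vectors have bracket $it_1^2$. So even $M^1_\phi$ depends on $\phi$.

**Theorem B.** *The spaces $M^{r,s}_\phi$, $1\le r,s\le\infty$, are all independent of the window if and only if (S) holds and $V_1$ is an ideal of $V$. If (S) holds and $V_1$ is a subalgebra but not an ideal, then $M^{r,s}_\phi$ depends on the window for every $r\ne s$.*

Thus, under (S) and for $r\ne s$, the symbol space $M^{r,s}_\Phi(\pi^\#)$ is independent of the Schwartz window $\Phi$ if and only if (H) holds.

Theorem B also shows that [BB1, Theorem 3.3] needs a correction. The algebra
$$[X_5,X_4]=X_2,\qquad [X_5,X_2]=[X_4,X_3]=X_1,$$
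with $\xi=X_1^*$ and $V_1=\mathbb RX_5$, satisfies its hypotheses, but $V_1$ is not an ideal of $V$. The proof in [BB1] takes the mixed norm in the product coordinates of a semidirect product, whereas the spaces are defined in exponential coordinates.

For the last theorem, fix windows $\phi_1,\phi_2$ and exponents in $[1,\infty]$. Let $\mathfrak S_p$ be the Schatten class, with $\mathfrak S_\infty=\mathcal B(\mathcal H)$.

| | Estimate | Index condition | Order condition |
|---|---|---|---|
| (W) | $\Vert\mathcal W(f,g)\Vert_{r,s}\lesssim\Vert f\Vert_{M^p_{\phi_1}}\Vert g\Vert_{M^q_{\phi_2}}$ | $p,q\le s$ and $\frac1p+\frac1q\ge\frac1r+\frac1s$ | $r\le s$ |
| (O) | $\Vert\operatorname{Op}(a)f\Vert_{M^q_{\phi_1}}\lesssim\Vert a\Vert_{r,s}\Vert f\Vert_{M^p_{\phi_2}}$, $f\in\mathcal H_\infty$ | $s\le p',q$ and $\frac1{p'}+\frac1q\le\frac1r+\frac1s$ | $s\le r$ |
| (T) | $\Vert\operatorname{Op}(a)\Vert_{\mathfrak S_p}\lesssim\Vert a\Vert_{r,s}$ | $\max(r,s)\le\min(p,s')$ | $s\le r$ |

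**Theorem C.**

1. *For every $\pi$, each estimate implies its index condition.*
2. *For every $\pi$, the index and order conditions together imply (T). They imply (W) and (O) when $p,q\le2$.*
3. *Under (H), each estimate is equivalent to its index condition.*
4. *If (S) holds and (H) fails, each estimate is equivalent to its index and order conditions together.*
5. *If (S) fails, then (W) fails for $(p,q,r,s)=(p,1,\infty,\infty)$ with $2<p<\infty$, although both conditions hold.*

Part 3 is the classical case and is included for comparison. Part 5 shows that (S) cannot be dropped from part 4. When (S) fails, we do not determine the full exponent range.

## 2. Tools

We write $\langle g\rangle=(1+|\log g|^2)^{1/2}$ and use four known facts.

**(P1)** [Pe2; BB1, Proposition 2.8 and Corollary 2.9]. The map $f\otimes\bar\phi\mapsto A_\phi f$ extends to a unitary $\mathcal H\otimes\bar{\mathcal H}\to L^2(V)$. It identifies $\mathcal H_\infty\hat\otimes\bar{\mathcal H}_\infty$ with $\mathcal S(V)$. For $f\in\mathcal H_{-\infty}$ and $\psi\in\mathcal H_\infty$,
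$$(f\mid\psi)=\int_VA_\phi f\,\overline{A_\phi\psi}.$$
Moreover, $f$ is smooth if and only if $A_\phi f\in\mathcal S(V)$.

**(P2)** [Pe1, Pe2]. Each $d\pi(X_j)$ is a polynomial in those $d\pi(E_l)$ with $E_l\in\mathfrak g_j$.

**(P3)** [CG, §§2.5, 4.1]. Induction from a polarization realizes $\pi$ on $L^2(\mathbb R^{d/2})$. In this model $\mathcal H_\infty$ is the Schwartz space and $d\pi(U(\mathfrak g))$ is the Weyl algebra. If a subalgebra $\mathfrak l$ satisfies $\mathfrak l+\mathfrak g_\xi=\mathfrak g$, then $\pi|_{\exp\mathfrak l}$ is the irreducible representation attached to $\xi|_{\mathfrak l}$. If a real character $\ell\ne0$ of $\mathfrak g$ vanishes on $\mathfrak g_\xi$, then $\pi$ is induced from $\exp\ker\ell$. The model can then be chosen with a coordinate $t$ such that $\pi(g)^{-1}t\pi(g)=t+\ell(\log g)$.

**(P4)** [HM]. The moduli of the matrix coefficients of $\pi$ vanish at infinity on $G/\exp\mathfrak k$.

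By (P1) and Fatou's lemma, the modulation spaces are Banach spaces continuously embedded in $\mathcal H_{-\infty}$. Inclusions between them are therefore continuous.

Suppose condition 3 of Theorem A holds. Then $\psi\mapsto\sup\{\|A_\psi f\|_p:\|A_\phi f\|_p\le1\}$ is a finite, lower semicontinuous seminorm on the Fréchet space $\mathcal H_\infty$, so it is continuous. Hence, for some $C$ and $m$,
$$\|A_{\pi(g)\phi}f\|_p\le C\langle g\rangle^m\|A_\phi f\|_p\qquad(g\in G).\tag{1}$$

**Lemma 1.** *Let $F(x,z)\ge0$ be continuous and rapidly decreasing, with $z\in\mathbb R$. Put $\bar F=\int F\,dz$ and $F_R(x,z)=\int_{-R}^RF(x,z-\tau)\,d\tau$. Consider a mixed quasi-norm in which $z$ has exponent $u\in(0,\infty]$. Then $R^{-1/u}\|F_R\|\asymp\|\bar F\|$ for all large $R$, with constants depending only on the exponents.*

*Proof.* We have $F_R(x,Rz)\le\bar F(x)$, with convergence to $\bar F(x)$ for $|z|<1$. For $|z|\ge2$ we have $F_R(x,Rz)\le C_MR^{-1}\langle x\rangle^{-M}|z|^{-M}$ for every $M$. These bounds give the upper estimate, and Fatou's lemma gives the lower one. ∎

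For a finite family of lines $l_i(b)=a_ib+c_i$, put
$$\mathsf m(b,t)=\#\{i:|t-l_i(b)|<1\}.$$
The next lemma is the Besicovitch construction, in a form close to Keich's [Ke]. The idea of combining it with random signs is Fefferman's [Fe].

**Lemma 2.** *For every $\delta>0$ there is a family of $n$ lines with distinct integer slopes such that $\mathsf m\le1$ for $b\ge3$, and $|\{t:\mathsf m(b,t)>0\}|\le\delta n$ for $0\le b\le\frac12$.*

*Proof.* Take $n=2^J$ and $l_\epsilon(b)=\sum_{i=1}^J\epsilon_i2^{J-i}(b-i/J)$ for $\epsilon\in\{0,1\}^J$. If two strings first differ at place $k$ and $b\ge3$, their values differ by at least $b-k/J\ge2$.

If $b\in[(k-1)/J,k/J]$, the terms with $i\ge k$ have total modulus at most $4\cdot2^{J-k}/J$. So $\{t:\mathsf m(b,t)>0\}$ is covered by $2^{k-1}$ intervals of total length at most $4n/J+2^k$. For $k\le J/2+1$ this is $o(n)$. ∎

## 3. Sufficiency in Theorems A and B

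Assume (S), and give $V$ its Baker–Campbell–Hausdorff product. Then
$$|A_\phi(\pi(\exp x)f)(y)|=|A_\phi f(x^{-1}y)|.\tag{2}$$
By (P1),
$$|A_\psi f(y)|\le\int_V|A_\phi f(yz)|\,|A_\phi\psi(z)|\,dz.\tag{3}$$
Right translations preserve the $L^p$ norm. If $V_1$ is an ideal, they permute the cosets $y+V_1$ and preserve Lebesgue measure both on the cosets and on $V/V_1$. They then preserve every $L^{r,s}$ norm. In both cases Minkowski's inequality gives window independence.

Hölder's inequality in (3) gives $M^p_\phi\subset M^\infty_\phi$. For $p\le2$ this inclusion holds without (S). Indeed, $A_\phi\phi_X$ has norm at most $1$ in $L^2$ and in $L^\infty$, hence in $L^{p'}$, and (P1) applies. Thus
$$M^p_\phi\subset M^q_\phi\quad\text{for }p\le q,\quad\text{if (S) holds or }p\le2.\tag{4}$$

## 4. Necessity in Theorem A for finite $p$

Assume that (S) fails and that (1) holds for some finite $p\ne2$. Put $q=p/2$. We pass (1) to marginals of $|A_\phi f|^2$, locate a coordinate at which the group structure breaks down, and build the configuration of Lemma 2 in that coordinate.

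### Step 1. Marginals

By (P1), operators on $\mathcal H_\infty$ act on $\mathcal S(V)$ through the first tensor factor. Write $\hat X=d\pi(X)$. Let $y_1,\dots,y_d$ be the coordinates of $Y\in V$, viewed as multiplication operators.

Put $\Lambda(Y)=(e^{\operatorname{ad}Y}-1)/\operatorname{ad}Y$. Differentiating $\exp Y$ gives
$$-\partial_X=\widehat{\Lambda(Y)X}\qquad(X\in V),\tag{5}$$
where polynomial coefficients are written on the left. By (P2), $\hat E_k+\partial_{E_k}$ is therefore a combination, with polynomial coefficients, of products of $\hat E_1,\dots,\hat E_{k-1}$. Induction on $k$ yields
$$[y_l,\hat E_k]=\delta_{kl}\qquad(l\ge k).\tag{6}$$
Hence $\pi(\exp\tau E_k)^{-1}y_l\,\pi(\exp\tau E_k)=y_l+\tau\delta_{kl}$ for $l\ge k$. Such identities extend from $\mathcal S(V)$ to the self-adjoint closures, and so to the joint spectral measures. Thus applying $\pi(\exp\tau E_k)$ to $f$ translates the $(y_k,\dots,y_d)$-marginal of $|A_\psi f|^2$ by $\tau$ in $y_k$.

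For a finite positive measure $\omega$ with compact support in $\mathcal H_\infty$, let $h^{(k)}_\psi$ be the $(y_k,\dots,y_d)$-marginal of $\int|A_\psi f|^2\,d\omega(f)$. We claim that, uniformly in $\omega$,
$$\|h^{(k)}_{\pi(g)\phi}\|_q\le C\langle g\rangle^{2m}\|h^{(k)}_\phi\|_q.\tag{7}$$
For $k=1$ and finitely supported $\omega$, this follows from (1) and Khintchine's inequality. General $\omega$ follows by approximation in $\mathcal S(V)$. To pass from $k$ to $k+1$, integrate the translates of $\omega$ by $\pi(\exp\tau E_k)$ over $|\tau|\le R$ and apply Lemma 1.

### Step 2. The critical coordinate

Let $\mathcal A_k$ be the unital algebra generated by $\hat E_1,\dots,\hat E_k$, and let $\mathfrak c_k=\{Z\in\mathfrak g:\hat Z\in\mathcal A_k\}$. By (P2), $[\mathfrak g,E_k]\subset\mathfrak c_{k-1}$. So each $\mathcal A_k$ is stable under $\operatorname{ad}\hat X$ for $X\in\mathfrak g$, and each $\mathfrak c_k$ is an ideal. Also $\mathfrak c_0=\mathfrak k$ and $\mathfrak c_d=\mathfrak g$.

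Fix the least $k$ for which $\mathfrak l=V+\mathfrak c_k$ is a subalgebra. Since (S) fails, $k\ge1$. Let $V'=\operatorname{span}(E_{k+1},\dots,E_d)$, with variable $W=(y_{k+1},\dots,y_d)$. By (6), $W$ commutes with $\mathcal A_k$, and $V'\cap\mathfrak c_k=0$. We regard $V'\simeq\mathfrak l/\mathfrak c_k$ as a quotient group of $\exp\mathfrak l$.

By (6), $D=[y_k,\cdot\,]$ is a derivation of $\mathcal A_k=\sum_i\hat E_k^i\mathcal A_{k-1}$, with $D\mathcal A_{k-1}=0$ and $D\hat E_k=1$. Repeated differentiation shows that its kernel is $\mathcal A_{k-1}$. It commutes with every $\operatorname{ad}\hat X$, as one checks on generators. Put
$$\mathfrak a=\{D\hat Z:Z\in\mathfrak c_k\}.$$
This is a finite-dimensional real space of symmetric operators containing $1$. It has three properties.

- We have $\pi(g)(D\hat Z)\pi(g)^{-1}=D\widehat{\operatorname{Ad}(g)Z}$.
- The operator $D\hat Z$ is scalar exactly when $Z\in\mathfrak c_{k-1}+\mathbb RE_k$.
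- The space $\mathfrak a$ is central in $\mathcal A_k$, because $[\hat E_l,D\hat Z]=D\widehat{[E_l,Z]}=0$ for $l\le k$.

Realize $\pi$ by right translations, inducing from the Vergne polarization $\mathfrak p$ of the flag. We claim that *in this model every $b\in\mathfrak a$ is multiplication by a real polynomial $b(t)$, $t\in\mathbb R^{d/2}$.*

Let $E_k=X_j$. The algebra $\mathfrak p\cap\mathfrak g_j$ polarizes $\xi|_{\mathfrak g_j}$ [CG, Theorem 1.3.5]. So restricting functions to $\exp\mathfrak g_j$ is a nonzero $\mathfrak g_j$-map from $\mathcal H_\infty$ into the smooth vectors of an irreducible representation $\rho$. The Weyl algebra $d\rho(U(\mathfrak g_j))$ is simple, so it acts faithfully on the image. Write $b=d\pi(u)$ with $u\in U(\mathfrak g_j)$. Then $d\rho(u)$ is central, hence a scalar $\kappa(b)$. Thus $(bf)(1)=\kappa(b)f(1)$, and so
$$(bf)(g)=\kappa(\pi(g)b\pi(g)^{-1})f(g).$$
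This proves the claim.

### Step 3. The action on the critical coordinate

For $X\in V'$ and $Y\in V$, write uniquely
$$X=\Lambda(Y)v+z,\qquad v=v(Y,X)\in V',\quad z=z(Y,X)\in\mathfrak c_k.$$
Both $v$ and $z$ are polynomial, since $\Lambda(Y)$ is unipotent. As $[\mathfrak g,E_l]\subset\mathfrak c_{k-1}$ for $l\le k$, both $v$ and $D\hat z$ depend on $Y$ only through $W$.

By (5), $\hat X=-\partial_v+\hat z$. The field $v(\cdot,X)$ generates left translations of $V'$. Therefore
$$\pi(g)^{-1}W\pi(g)=g\cdot W\qquad(g\in\exp\mathfrak l).\tag{8}$$
Also $[y_k,\hat X]=D\hat z(W,X)$. Integrating this relation gives
$$\pi(\exp X)^{-1}y_k\,\pi(\exp X)=y_k+\beta_X(W),\tag{9}$$
where
$$\beta_X(W)=\int_0^1D\,d\pi\big(e^{-\tau\operatorname{ad}X}z((\tau X)\cdot W,X)\big)\,d\tau .$$
This is an $\mathfrak a$-valued polynomial in $(X,W)$. Since $z(\tau X,X)=0$, we have $\beta_X(0)=0$.

The part of $\beta_X(W)$ that is linear in $X$ is $D\hat z(W,X)$. Suppose it were always scalar. Then $\Lambda(Y)V'\subset V+\mathfrak c_{k-1}$ for all $Y\in V$, and so $[V,V']\subset V+\mathfrak c_{k-1}$. This would make $V+\mathfrak c_{k-1}$ a subalgebra, contrary to the choice of $k$.

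Hence $X\mapsto\beta_X$ is unbounded modulo scalar-valued polynomials. We can therefore choose $X^{(j)}\in V'$, numbers $\lambda_j\to\infty$ and real polynomials $Q_j$ such that
$$\lambda_j^{-1}(\beta_{X^{(j)}}-Q_j)\to\beta\quad\text{coefficientwise},$$
where $\beta(0)=0$ and some $\beta(W_0)$ is not scalar. The $\hat E_l$ generate the Weyl algebra, so there is $X'\in V$ with $[\beta(W_0),\hat X']\ne0$. This commutator lies in $\mathfrak a$.

### Step 4. Vectors on which $\mathfrak a$ is almost scalar

Define $\mathrm{ev}:\mathbb R^{d/2}\to\mathfrak a^*$ by $\mathrm{ev}(t)(b)=b(t)$. Since $W$ commutes with $\mathfrak a$, it commutes on the Schwartz space with each $e^{ib}$. By Fourier inversion it commutes with $\theta\circ\mathrm{ev}$ for every $\theta\in C_c^\infty(\mathfrak a^*)$.

Let $\nu_M$ be the joint spectral measure of $\mathfrak a$ in the vector $\langle W\rangle^{2M}(\phi\otimes\bar\phi)$. By the differentiation theorem for Radon measures, $\nu_0$-almost every $\sigma\in\mathfrak a^*$ satisfies
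$$\sup_{0<\varepsilon\le1}\frac{\nu_M(B(\sigma,\varepsilon))}{\nu_0(B(\sigma,\varepsilon))}<\infty\qquad\text{for all }M\in\mathbb N.$$
A nonzero polynomial is nonzero almost everywhere. So we may fix such a $\sigma$ with $\sigma([\beta(W_0),\hat X'])\ne0$. Then
$$P(W)=\sigma([\beta(W),\hat X'])$$
is a nonconstant real polynomial, because $P(0)=0\neq P(W_0)$.

Let $\theta_\varepsilon\ge0$ be a smooth, radially decreasing bump centered at $\sigma$ and supported in $B(\sigma,\varepsilon^2)$. Let $\chi_\varepsilon$ be $(\theta_\varepsilon\circ\mathrm{ev})\phi$, normalized to a unit vector. Write $w_{f,\psi}$ for the $W$-marginal of $|A_\psi f|^2$, and put $w_\varepsilon=w_{\chi_\varepsilon,\phi}$. Then
$$\int\langle W\rangle^{4M}w_\varepsilon\,dW=\frac{\int\theta_\varepsilon^2\,d\nu_M}{\int\theta_\varepsilon^2\,d\nu_0}\le C_M .$$

From (8) and $|A_\psi f(Y)|=|A_f\psi(-Y)|$ we get
$$w_{\pi(g)f,\pi(g')\psi}(W)=w_{f,\psi}(g^{-1}Wg')\qquad(g,g'\in\exp\mathfrak l).\tag{10}$$
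Differentiate in $g'$ and use (P1) and Cauchy–Schwarz. This shows that each left-invariant derivative of $w_\varepsilon$ is bounded in $L^1$, uniformly in $\varepsilon$. By Sobolev's inequality on left translates of a ball, each is also uniformly bounded in $L^\infty$.

Along a sequence $\varepsilon\to0$, fixed from now on, $w_\varepsilon$ therefore converges locally uniformly and in $L^1$ to a probability density $w$. It has all moments and is Lipschitz for a left-invariant metric. Hence $w$ is rapidly decreasing.

### Step 5. Producing tubes

Fix a finite family of lines $a_ib+c_i$ and an element $g\in\exp V'$. For each slope $a$ put
$$\chi_{\varepsilon,a}=\pi(\exp\varepsilon aX')\chi_\varepsilon,\qquad f_{\varepsilon,a}=\pi(\exp X^{(j)})\chi_{\varepsilon,a}.$$
Introduce new coordinates $(W,\eta)$ by
$$(y_{k+1},\dots,y_d)=X^{(j)}\cdot W,\qquad y_k=Q_j(W)+\lambda_j\sigma(\beta(W))+\varepsilon\lambda_j\eta .$$
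This change of variables has constant Jacobian, and it depends neither on $a$ nor on $g$.

For $\psi=\pi(g)\phi$, let $H_{\varepsilon,a}(W,\eta)$ be the probability density of these coordinates under $|A_\psi f_{\varepsilon,a}|^2$. By (10), its $W$-marginal is $w_\varepsilon(\exp(-\varepsilon aX')Wg)$. This marginal is uniformly bounded, has uniformly bounded moments, and tends to $w(Wg)$ in $L^1$.

By (8) and (9),
$$\iint|\eta-aP(W)|^{2M}H_{\varepsilon,a}=\|R_j^M(\chi_{\varepsilon,a}\otimes\bar\psi)\|^2,\tag{11}$$
where
$$R_j=\frac{y_k+\beta_{X^{(j)}}(W)-Q_j(W)-\lambda_j\sigma(\beta(W))}{\varepsilon\lambda_j}-aP(W).$$
As $j\to\infty$ with $\varepsilon$ fixed, $R_j$ converges coefficientwise to
$$R=\varepsilon^{-1}\big(\beta(W)-\sigma(\beta(W))\big)-aP(W)=\sum_\alpha W^\alpha b_\alpha,\qquad b_\alpha\in\mathfrak a .$$
On the support of $\chi_{\varepsilon,a}$, each fixed $b\in\mathfrak a$ satisfies
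$$b(t)=\sigma(b)+\varepsilon a\,\sigma([b,\hat X'])+O(\varepsilon^2).$$
So $b_\alpha=O(\varepsilon)$ there. Since the $b_\alpha$ commute with $W$ and the moments of $W$ are bounded, $\|R^M(\chi_{\varepsilon,a}\otimes\bar\psi)\|=O(\varepsilon^M)$. Choose $j=j(\varepsilon)$ so large that (11) tends to $0$ for every $M$, every slope $a_i$, and both windows $\phi$ and $\pi(g)\phi$.

Now let $\omega$ be the sum over $i$ of the images of Lebesgue measure on $[c_i-1,c_i+1]$ under the maps $\tau\mapsto\pi(\exp\varepsilon\lambda_j\tau E_k)f_{\varepsilon,a_i}$. By Step 1, in the new coordinates
$$\varepsilon\lambda_jh^{(k)}_\psi=\sum_i\int_{c_i-1}^{c_i+1}H_{\varepsilon,a_i}(W,\eta-\tau)\,d\tau .$$
Shifting the indicator of an interval by $u$ changes it by at most $2|u|$ in $L^1$. So, by (11), this sum tends in $L^1$ to $w(Wg)\,\mathsf m(P(W),\eta)$. It is uniformly bounded and has bounded moments of all orders. Hence it also converges in $L^q$, whether $q>1$ or $q<1$.

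Put $\Xi(b)=\int\mathsf m(b,\eta)^q\,d\eta$. Then (7) gives
$$\int w(Wg)^q\,\Xi(P(W))\,dW\le C\langle g\rangle^{2mq}\int w(W)^q\,\Xi(P(W))\,dW,\tag{12}$$
with $C$ independent of $g$ and of the lines.

### Step 6. The contradiction

Multiply (12) by $\langle g\rangle^{-2mq-d-1}$ and integrate over $V'$. The group law is polynomial and $w\neq0$. So for some $M$,
$$\int\langle W\rangle^{-M}\,\Xi(P)\,dW\le C\int w^q\,\Xi(P)\,dW .$$
Outside a fixed ball $B$ we have $Cw^q\le\frac12\langle W\rangle^{-M}$. The integrals are finite because $\Xi$ is bounded. We can therefore absorb the tail:
$$\int\langle W\rangle^{-M}\,\Xi(P)\,dW\le C\int_B\Xi(P)\,dW.\tag{13}$$
This holds for every family of lines. Hence we may replace $P$ by any nonconstant affine function of $P$.

Take the lines of Lemma 2. Then $\Xi=2n$ on $[3,\infty)$. On $[0,\frac12]$, Hölder's inequality gives $\Xi\le2^q\delta^{1-q}n$ if $q<1$, and $\Xi\ge2^q\delta^{1-q}n$ if $q>1$.

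If $q<1$, arrange that $P(B)\subset[0,\frac12]$ and $\sup P=\infty$. If $q>1$, arrange that $P(B)\subset[3,\infty)$ and $\inf P=-\infty$. In both cases (13) gives $1\le C\delta^{|1-q|}$, which is false for small $\delta$. ∎

## 5. Completion of Theorem A

Assume that (S) fails. Work in $N=G/\exp\mathfrak k$, with $\Sigma=\exp V$ and $\Gamma=\exp(\mathfrak g_\xi/\mathfrak k)$.

Each $g\in N$ factors uniquely as $\exp\alpha(g)\exp\zeta(g)\in\Sigma\Gamma$. This factorization is unipotent triangular in a Jordan–Hölder basis made of the $E_l$ and elements of $\mathfrak g_\xi/\mathfrak k$. So $\alpha$ and $\zeta$ are polynomial, and Lebesgue measure on $V\simeq N/\Gamma$ is invariant.

Put $u_x(X)=\zeta(x\exp X)$ for $X\in V$. Then
$$x^{-1}\Sigma=\{g:\zeta(g)=-u_x(\alpha(g))\}.\tag{14}$$
The map $x\mapsto u_x$ is polynomial and vanishes at $1$. It does not vanish on all of $\Sigma$, since $\Sigma$ is not a subgroup. Choose $x_j\in\Sigma$ with $|u_{x_j}|\to\infty$ and $u_{x_j}/|u_{x_j}|\to u\ne0$, where $|\cdot|$ is a norm on the coefficients.

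### The inclusion $M^p_\phi\subset M^\infty_\phi$ fails for $2<p<\infty$

Let $\mu_j$ be the image of Lebesgue measure under $Y\mapsto x_j^{-1}\exp Y$. For compact $B\subset N$, invariance and (14) give
$$\mu_j(B)\le|\{X\in\alpha(B):-u_{x_j}(X)\in\zeta(B)\}|\to0,$$
because $u\ne0$ almost everywhere.

Let $F(g)=|(\phi\mid\pi(g)\phi)|$. By (P1), $\int F^2\,d\mu_j=1$. Therefore
$$\|A_\phi(\pi(x_j)\phi)\|_p^p=\int F^p\,d\mu_j\le\mu_j(B)+\sup_{N\setminus B}F^{p-2}.$$
By (P4) the left side tends to $0$, whereas $\|A_\phi(\pi(x_j)\phi)\|_\infty=1$. So the inclusion fails.

### Inequality (1) fails for $p=\infty$

Suppose that (1) holds. Call a nonempty closed set $S\subset N$ *admissible* if
$$\sup_{x\in S}|(f\mid\pi(xg)\phi)|\le C\langle g\rangle^m\sup_{x\in S}|(f\mid\pi(x)\phi)|\qquad(f\in\mathcal H,\ g\in G),\tag{15}$$
with the constants of (1). The set $\Sigma$ is admissible, and admissibility is invariant under left translation.

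Any sequence of closed sets containing $1$ has a subsequence that converges in the sense of Kuratowski. Suprema of nonnegative $C_0$ functions converge along it. By (P4), such limits of admissible sets are admissible.

Let $\mathcal P$ be the span of the left translates of the components of $u\circ\alpha$. It is a finite-dimensional space of right $\Gamma$-invariant polynomials, and $N$ acts on it unipotently. Fix an invariant flag $(\mathcal P_i)$ with trivial action on the successive quotients.

Consider pairs $(S,P)$ in which $S\ni1$ is admissible and $0\ne P\in\mathcal P$ vanishes on $S$. By (14), a limit of the sets $x_j^{-1}\Sigma$ provides such a pair. Choose a pair with $P\in\mathcal P_i$ and $i$ minimal.

The family $\{P(x\,\cdot):x\in S\}$ is bounded. Otherwise, take an unbounded sequence in it, normalize, and pass to a limit of these polynomials and of the sets $x^{-1}S$. Since $P(x\,\cdot)-P\in\mathcal P_{i-1}$, the result is a pair whose polynomial lies in $\mathcal P_{i-1}$.

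Let $H$ be the stabilizer of $P$. Unipotent actions have connected stabilizers and closed orbits [CG, §3.1]. So boundedness gives $S\subset HB$ for a compact set $B$.

Since $P$ vanishes on $H\Gamma$, this set has no interior. The Lie algebra $\mathfrak h$ of the preimage of $H$ in $G$ therefore satisfies $\mathfrak h+\mathfrak g_\xi\ne\mathfrak g$. Join $\mathfrak h$ to $\mathfrak g$ by a chain of subalgebras, each an ideal of codimension one in the next. Let $\mathfrak l$ be the first with $\mathfrak l+\mathfrak g_\xi=\mathfrak g$. Its predecessor is the kernel of a character $\ell$ of $\mathfrak l$. This kernel contains both $\mathfrak h$ and $\mathfrak l\cap\mathfrak g_\xi$, the isotropy algebra of $\xi|_{\mathfrak l}$.

Apply (P3) to $\pi|_{\exp\mathfrak l}$. We obtain a model in which $\pi(H)$ commutes with the coordinate $t$ and $\pi(B)\phi$ is bounded in the Schwartz space. Choose $X\in\mathfrak l$ with $\ell(X)=1$, and choose $a$ with $f_0=1_{|t|\le a}\phi\ne0$.

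In (15) take $g=\exp\lambda X$ and $f=\pi(g)f_0$. The left side is at least $\|f_0\|^2$. The right side is at most
$$C\langle g\rangle^m\sup_{x\in B}\|1_{|t-\lambda|\le a}\,\pi(x)\phi\|,$$
which tends to $0$ as $\lambda\to\infty$. This contradiction completes the proof of Theorem A. ∎

## 6. Necessity in Theorem B

By Theorem A we may assume (S). The restriction of $\pi$ to $\exp(V+\mathfrak k)$ is irreducible with predual $V$. By the last assertion of (P1) it has the same smooth vectors as $\pi$. So we may assume $\mathfrak g=V+\mathfrak k$.

Suppose that $V_1$ is not an ideal and that $M^{r,s}_\phi$ is independent of $\phi$.

**A quotient.** Let $\mathfrak j$ be an ideal of $V$, maximal among those for which the image $\bar V_1$ of $V_1$ in $\bar V=V/\mathfrak j$ is not an ideal. By maximality, $\bar V_1$ contains no nonzero central element, and $\bar V_1\oplus\mathbb RT$ is an ideal for any central $T\ne0$. The image of this ideal meets the center of $\bar V/\mathbb RT$ nontrivially. So there are $E\in\bar V_1$ and a functional $\ell\ne0$ with
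$$[E,Y]=\ell(Y)T\qquad(Y\in\bar V).$$
By the Jacobi identity, $\ell$ is a character. We also regard it as a character of $V$. If $V_1$ is a subalgebra, then $\ell(\bar V_1)=0$.

**A convolution inequality.** Let $I$ be a compact interval of positive length. We claim that there is a continuous, rapidly decreasing $w\ge0$, supported in $\ell^{-1}(I)$, such that
$$\|\nu*u\|_{r,s}\le C_u\|\nu*w\|_{r,s}\tag{16}$$
for every $0\le u\in C_c(V)$ and every compactly supported finite positive measure $\nu$. Here $*$ is group convolution.

By (P3) we can choose windows $\chi,\phi$ with short supports in $t$, so that $A_\phi\chi$ is supported over a compact subset of the interior of $I$. Let $Q$ be a small symmetric compact neighborhood of $1$, with $|A_\chi\chi|\ge\frac12$ on $Q^2$. Put $w(y)=\sup_{x\in Q}|A_\phi\chi(xy)|$.

Choose a uniformly discrete set of points $\gamma$ such that the sets $\gamma Q$ cover $V$. With independent random signs $\epsilon_\gamma$, put
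$$f=\sum_\gamma\epsilon_\gamma\,\nu(\gamma Q)\,\chi_\gamma .$$
By (2), $|A_\phi f|\le C\,\nu*w$. For $z\in V$ and $\psi=\chi_{-z}$,
$$\nu*1_{Qz}(y)=\nu(yz^{-1}Q)\le C\max_{\gamma\in yz^{-1}Q^2}\nu(\gamma Q)\le2C\,\mathbb E|A_\psi f(y)|.$$
Window independence and Minkowski's inequality give (16) for $1_{Qz}$. A finite covering then gives it for $u$.

Inequality (16) descends to the quotient by any central line contained in $\ker\ell$. To see this, integrate the translates of $\nu$ along a long segment of the line and apply Lemma 1. This replaces $u$ and $w$ by their fiber integrals. Repeating the argument along a flag of ideals inside $\mathfrak j$, we obtain (16) on $\bar V$.

**Reduction to the plane.** Choose linear coordinates $(e,t,b,z)$ on $\bar V$ adapted to $\bar V_1$, where $e$ and $t$ are the coefficients of $E$ and $T$, and $b=\ell$. Then $e$ is an inner variable and $t$ is an outer variable. The variable $b$ is outer if $\ell(\bar V_1)=0$, and inner otherwise. For $x=2aE+cT$,
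$$x^{-1}\cdot(e,t,b,z)=(e-2a,\ t-c-ab,\ b,\ z).$$

Let $Q_I=\{b\in I,\ |e|,|t|,|z|_\infty<1\}$. The function $w$ is dominated by a summable combination of additive translates of $1_{Q_I}$ by vectors in $\ker\ell$. These translations preserve the norm and commute with the displayed maps. So, for any two intervals $I,I'$ and any $\nu$ supported in $\mathbb RE+\mathbb RT$,
$$\|\nu*1_{Q_{I'}}\|_{r,s}\le C_{I,I'}\|\nu*1_{Q_I}\|_{r,s}.$$

Take $\nu=\sum_i\alpha_i\delta_{2a_iE+c_iT}$ with distinct integers $a_i$. The supports in $e$ are disjoint. Hence the function
$$\Theta(b,t)=\big\|\big(\alpha_i1_{|t-c_i-a_ib|<1}\big)_i\big\|_{\ell^r}$$
has comparable norms on $I\times\mathbb R$ and on $I'\times\mathbb R$.

*Case $\ell(\bar V_1)=0$ and $r\ne s$.* The norm is that of $L^s_{b,t}$. Take $\alpha_i=1$ and the lines of Lemma 2. Over $[3,4]$ we have $\|\Theta\|_s=(2n)^{1/s}$. Over $[0,\frac12]$ we have $\|\Theta\|_r=n^{1/r}$, and the support has measure at most $\delta n$. By Hölder's inequality, $\|\Theta\|_s$ over $[0,\frac12]$ is at least $\delta^{1/s-1/r}n^{1/s}$ if $r<s$, and at most this quantity if $s<r$. Letting $\delta\to0$ gives a contradiction.

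*Case $\ell(\bar V_1)\ne0$ and $(r,s)=(1,\infty)$.* The norm is that of $L^\infty_tL^1_b$. Take $c_i=0$ and $\alpha_i=a_i=4^i$ for $1\le i\le n$. Then
$$\int_I\Theta(b,t)\,db=\sum_i|4^iI\cap(t-1,t+1)|.$$
For $I=[1,2]$ this is at most $2$. For $I=[-1,1]$ and $|t|\le1$ it equals $2n$. This is again a contradiction.

So $M^{1,\infty}_\phi$ depends on the window whenever $V_1$ is not an ideal. If $V_1$ is also a subalgebra, the first case covers every $r\ne s$. ∎

## 7. Proof of Theorem C

For $a=\mathcal W(f,g)$ we have
$$|K_a(X,Y)|=|A_{\phi_1}f(X+Y)|\,|A_{\phi_2}g(X)|.\tag{17}$$

**The index conditions are necessary.** Since $[\mathfrak g,E_1]\subset\mathfrak k$, the operator $U=\pi(\exp LE_1)$ translates $|A_\phi f|$ by $LE_1$. Fix $L$ large and put
$$f_n=\sum_{k=1}^nU^k\phi_1,\qquad g_n=\sum_{k=1}^nU^k\phi_2 .$$
The functions $|A_{\phi_1}f_n|$ and $|A_{\phi_2}g_n|$ are at least $\frac12$ on balls of fixed radius about the points $kLE_1$, $1\le k\le n$. They are bounded and decay rapidly away from the segment $[0,nL]E_1$, uniformly in $n$. So their $L^p$ norms are $\asymp n^{1/p}$, and (17) gives
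$$\|\mathcal W(f_n,g_n)\|_{r,s}\asymp n^{1/r+1/s},\qquad\|\mathcal W(f_n,g_1)\|_{r,s}\asymp\|\mathcal W(f_1,g_n)\|_{r,s}\asymp n^{1/s}.$$
This yields the index condition for (W). Applying $\operatorname{Op}(\mathcal W(f_n,g_m))$ to $g_m$, for the same three pairs, yields the index condition for (O).

Estimate (T) implies (O) with $p=q=2$, so $r,s\le s'$. For large $L$, the sequences $(U^k\phi_i)_k$ are Riesz sequences, because their Gram matrices are diagonally dominant. Hence both operators
$$\sum_{k=1}^n(\cdot\mid U^k\phi_2)U^k\phi_1,\qquad\sum_{k=1}^n(\cdot\mid U^k\phi_2)U^{2k}\phi_1$$
have $\mathfrak S_p$ norm $\asymp n^{1/p}$. By (17), their symbols have norms $O(n^{1/r})$ and $O(n^{1/s})$ respectively. Thus $r,s\le p$. This proves part 1.

**Sufficiency.** We follow the classical arguments of [To, CN]. The map
$$K\mapsto\iint K(X,Y)\,(\cdot\mid\phi_{2,X})\phi_{1,X+Y}\,dX\,dY$$
sends $K_a$ to $\operatorname{Op}(a)$. By (P1) and Cauchy–Schwarz, it is a contraction
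$$L^{1,1}\to\mathfrak S_1,\qquad L^{2,2}\to\mathfrak S_2,\qquad L^{\infty,1}\to\mathcal B(\mathcal H).$$
Mixed-norm interpolation [BP] gives $L^{r,s}\to\mathfrak S_r$ for $s\le r\le s'$. This proves (T) under the two conditions.

Under the two conditions for (W), we can increase $p,q$ to $\tilde p,\tilde q\le s$ with $1/\tilde p+1/\tilde q=1/r+1/s$. Then $\tilde p,\tilde q\ge r$, and Young's inequality gives
$$\|F_1(X+Y)F_2(X)\|_{L^s_YL^r_X}\le\|F_1\|_{\tilde p}\|F_2\|_{\tilde q}.\tag{18}$$
Now (4) and (17) give (W), provided (S) holds or $p,q\le2$.

The conditions for (O) are those for (W) at $(p,q',r',s')$. We have
$$A_{\phi_1}(\operatorname{Op}(a)f)(Z)=\int K_a(X,Z-X)\,A_{\phi_2}f(X)\,dX .$$
Pair this with a test function and apply Hölder's inequality and (18). This gives (O) for some exponents $\tilde p\ge p$ and $\tilde q\le q$. Then (4) gives (O) under the same proviso. This proves part 2 and the sufficiency in part 4.

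Under (H), inequality (3) for $\pi^\#$ is an ordinary convolution inequality. By Young's inequality, the spaces $M^{r,s}_\Phi(\pi^\#)$ then increase with $r$. If the index condition holds and the order condition fails, the estimate therefore follows from the one with $r$ replaced by $s$. This proves part 3.

**The order conditions are necessary in part 4.** Choose a noncentral $X_0$ in the Lie algebra $V$, and put $v_k=\pi(\exp kX_0)\phi_1$. By (2), every $M^p_{\phi_1}$ norm of $v_k$ is independent of $k$. Set
$$N_k(r,s)=\|\mathcal W(v_k,\phi_2)\|_{r,s},\qquad F_i=|A_{\phi_i}\phi_i| .$$
For $r<s$ we have $N_k(r,s)^r=\|h_k\|_{s/r}$, where
$$h_k(Y)=\int F_1(Z)^r\,F_2\big((kX_0)\cdot Z-Y\big)^r\,dZ .$$
The norm $\|h_k\|_1$ is independent of $k$.

Let $(Y_k)$ be any sequence. The polynomial maps $Z\mapsto(kX_0)\cdot Z-Y_k$ have bounded degree, and their linear parts $Z+\frac k2[X_0,Z]+\cdots$ tend to infinity in norm. After normalizing the coefficients, we see that every subsequence has a further subsequence along which these maps tend to infinity almost everywhere. By dominated convergence, $h_k(Y_k)\to0$. Hence $\|h_k\|_\infty\to0$, and so $N_k(r,s)\to0$.

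The operators $(\cdot\mid\phi_2)v_k$ therefore violate (O) and (T) when $r<s$.

If $s<r$, let $2/u=1/r+1/s$. Hölder's inequality gives $N_k(u,u)^2\le N_k(r,s)N_k(s,r)$. The left side is a positive constant and $N_k(s,r)\to0$. So $N_k(r,s)\to\infty$, and (W) fails. This proves part 4.

Finally, by (17), estimate (W) at $(p,1,\infty,\infty)$ implies $M^p_{\phi_1}\subset M^\infty_{\phi_1}$. Part 5 now follows from Theorem A. ∎
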